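\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\ts}{\mathsf{t}}
\newcommand{\slope}{\mathfrak{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Diss}{\operatorname{Diss}}
\newcommand{\Visc}{\operatorname{Visc}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\vol}{\operatorname{vol}}
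\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Balanced viscosity solutions for capillary motion]{Balanced viscosity solutions for rate independent capillary motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{49Q20, 35R35, 76D45}
\keywords{Rate-independent evolutions, contact angle hysteresis, vanishing viscosity, chain rule}

\begin{abstract}
We construct balanced viscosity solutions of the Alberti--DeSimone model of contact angle hysteresis. These evolutions are only locally stable, their contact line crosses no energy barrier when it jumps, and they satisfy an exact energy balance. The result allows any smooth container in dimension $d\geq 3$, a chemically patterned wall, a volume constraint and non-monotone forcing. No regularization of the contact line is added to the energy. For monotone forcing without a volume constraint, we show that the obstacle solution is a balanced viscosity solution.

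The main step is a chain rule: along any curve of locally stable states, the energy released is at most the work of friction. We prove it by a covering argument in space-time, using a Bernstein-type theorem and the submodularity of the perimeter in place of regularity of the contact line.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the slow motion of a liquid whose contact line is held back by friction, as in the Wilhelmy plate experiment or the evaporation of a sessile drop. We use the rate-independent model of DeSimone, Grunewald and Otto \cite{DGO}, for which Alberti and DeSimone \cite{AD} constructed energy solutions. Collins and Feldman \cite{CF25} adapted that theory to the Wilhelmy plate and derived a Dirichlet-forced evolution in the limit of a wide container. Our main result is the existence of solutions which obey a local stability condition, instead of a global one, together with an exact energy balance.

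The reason to want such solutions is that hysteresis comes from metastability, which energy solutions ignore. An energy solution leaves its state as soon as another state, however distant, is cheaper after friction has been paid. On a patterned plate its contact line can therefore pass a pinning defect before it has the force to do so. Feldman, Ki m and Po\v{z}\'ar list the locality of the jump law among the open questions of the subject \cite{FKP1}. In \cite{FKP2}, working with the one-phase Bernoulli approximation, they introduce obstacle solutions, which jump late but require piecewise monotone Dirichlet forcing. They ask whether these solutions come with an energetic notion of jump dissipation, and how they relate to the balanced viscosity solutions of Mielke, Rossi and Savar\'e \cite{MRS09,MRS12,MRS16}.

We use the parametrized form of balanced viscosity solutions. The state $a\in X$ is the indicator function of the wetted part of the wall, relaxed to take values in $[0,1]$. Its energy $I(t,a)$ is the least capillary energy of a liquid profile $L$ with that contact set, and $\cP(t,L)$ is the power of the external forces. There are two distances on $X$, the frictional dissipation $\Diss$ and a viscous distance $\Visc$. The slope $\slope(t,a)\in[0,1]$ measures by how much the force on the contact line exceeds the friction. All of these are defined in Section \ref{s.energy}.

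Call a curve $(\ts,a):[0,1]\to[0,T]\times X$ \emph{admissible} if it is Lipschitz for the $L^1$ norm on $X$ and $\ts$ is nondecreasing. The intervals on which $\ts$ is constant are the \emph{jumps}. We write $|\dot a|_{\Diss}$ and $|\dot a|_{\Visc}$ for the derivatives of the lengths of $a|_{[0,s]}$ in the two distances.

\begin{definition}\label{d.bv}
An admissible curve with $\ts(0)=0$ and $\ts(1)=T$ is a \emph{balanced viscosity solution} if it satisfies:
\begin{enumerate}
\item (Local stability) $\slope(\ts(s),a(s))=0$ unless $\ts$ is constant near $s$.
\item (Energy-dissipation balance) For a.e.\ time $t=\ts(s)$ there is a profile $L(t)$ such that $(t,L(t),a(s))$ is locally stable, the function $t\mapsto\cP(t,L(t))$ is measurable, and for all $s_1\leq s_2$
\begin{multline}\label{e.balance}
I(\ts(s_2),a(s_2))+\int_{s_1}^{s_2}\Big(|\dot a|_{\Diss}+\slope(\ts,a)\,|\dot a|_{\Visc}\Big)\,ds\\
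=I(\ts(s_1),a(s_1))+\int_{\ts(s_1)}^{\ts(s_2)}\cP(t,L(t))\,dt .
\end{multline}
\end{enumerate}
\end{definition}

\begin{remark}
Outside the jumps, friction accounts for all of the dissipated energy. During a jump, the state follows a continuous path along which the energy plus the accumulated friction never increases. In particular no jump can start from a state $a$ which is a strict local minimizer of $I(t,\cdot)+\Diss(a,\cdot)$.
\end{remark}

The solutions are obtained from the viscous scheme with time step $\tau=T/N$,
\begin{equation}\label{e.scheme}
a_k\in\operatorname*{argmin}_{a\in X}\Big\{I(k\tau,a)+\Diss(a_{k-1},a)+\frac{\ep}{2\tau}\Visc(a_{k-1},a)^2\Big\}.
\end{equation}

\begin{theorem}[see Section \ref{s.existence} and Corollary \ref{c.angle}]\label{t.main}
Assume the hypotheses of Section \ref{s.hyp}, with or without the volume constraint, and let $a_0\in X$. If $\ep\to0$ and $\tau/\ep\to0$, then a subsequence of the solutions of \eqref{e.scheme}, parametrized by arc length, converges to a balanced viscosity solution with $a(0)=a_0$.

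Outside the jumps, $a(s)$ is the indicator function of a set $A$ of uniformly bounded perimeter. At every point of the reduced boundary of $A$, every blow-up of a corresponding locally stable profile is a wedge whose angle lies between the receding and advancing angles.
\end{theorem}

The substance of Theorem \ref{t.main} is the equality sign in \eqref{e.balance}. The scheme gives only an inequality. It leaves open the possibility that many small jumps of the approximations add up to an extra friction in the limit. The next result rules this out.

\begin{theorem}[Chain rule, see Section \ref{s.chain}]\label{t.chain}
Let $(\ts,a)$ be an admissible curve. For a.e.\ $s$, and for all $\lambda\in[0,1]$ and $L$ such that $(\ts(s),L,a(s))$ is $\lambda$-stable,
\begin{equation}\label{e.chain}
\frac{d}{ds}I(\ts(s),a(s))\geq\cP(\ts(s),L)\,\dot\ts(s)-|\dot a|_{\Diss}(s)-\lambda\,|\dot a|_{\Visc}(s).
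\end{equation}
\end{theorem}

Applied at a fixed time, \eqref{e.chain} shows that each jump of a balanced viscosity solution minimizes the cost $\int(|\dot a|_{\Diss}+\slope|\dot a|_{\Visc})$ among paths with the same endpoints. This is the jump dissipation of \cite{MRS09,MRS12}. Our third result answers the question of \cite{FKP2} for the capillary model, with supersolutions understood in a variational sense.

\begin{theorem}[see Section \ref{s.obstacle}]\label{t.obstacle}
Suppose that there is no volume constraint, that the bulk potential satisfies $\partial_tf\leq0$, and that $a_0=\one_{A_0}$ is $0$-minimal at time $0$. Let $A^{\mathrm{ob}}(t)$ be the obstacle solution, that is, the intersection of all supersolutions at time $t$ which contain $A_0$. There is a balanced viscosity solution starting from $a_0$ such that $a(s)=\one_{A^{\mathrm{ob}}(\ts(s))}$ whenever $\ts(s)$ lies outside a countable set.
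\end{theorem}

To our knowledge, the existing energetic theory of this model and of its Bernoulli approximation relies on global stability \cite{AD,FKP1,CF24,CF25}. There the inequality \eqref{e.chain} follows by comparing states at neighboring times. The extremal solutions from which obstacle solutions are built were recently shown to be one-sided minimizers and inner variational solutions \cite{AFS}; that is a result on the stationary problem. In the abstract theory of balanced viscosity solutions \cite{MRS16,RS}, a chain rule is either assumed or derived from some form of semiconvexity, which our energy lacks. The same obstruction is known in brittle fracture, where vanishing viscosity has been carried out for prescribed or constrained cracks; see \cite{ALL} and the discussion in \cite{DRST}.

Our energy is Lipschitz, but this is not enough. Let $B\subset\R$ and its complement have positive measure in every interval, and consider $\int_0^x(y-\one_B(y))\,dy-tx$. The lower semicontinuous envelope of its slope vanishes on the line $x=t$, and yet energy is released along this line at the rate $\one_B(t)$.

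The proof of Theorem \ref{t.chain} is local in space and time. We cover nearly all of the area swept by the contact line with small space-time boxes, in each of which the line enters a dry disc (or recedes from a wet one). A Bernstein-type theorem shows that the liquid meanwhile stays out of a fixed region above the disc, whatever happens to the rest of the profile. We then undo the motion by cutting the liquid with the solutions of one auxiliary obstacle problem. By submodularity the cost of the cuts telescopes in time, and a calibration bounds the total. The volume removed is of lower order than the area. For this reason the volume constraint does no harm, even though it destroys the comparison principle.

Several ingredients are borrowed. The boundary layer argument in Lemma \ref{l.blowup} extends the one used by De Philippis and Maggi \cite{DM} to bound the length of the contact line. The extremal wedge in Proposition \ref{p.onesided} is an idea of Hardt and Simon \cite{HS}, and the covering is in the spirit of the blow-up method \cite{FM}. The passage to the limit in Section \ref{s.existence} follows \cite{AGS,MRS12}, with the power treated as in \cite{DFT,AD}. The scheme in Section \ref{s.obstacle} is that of Efendiev and Mielke \cite{EM}.

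Two features of the model limit the scope of the results. First, the free surface carries no dissipation, and we take it to be a global minimizer for the given contact set, as is done with the elastic variable in \cite{KZM}. Stability is local with respect to the contact set. Second, the viscosity in \eqref{e.scheme} is of the metric type of \cite{MRS09,RS}: the friction grows with the total rate of wetting. We do not prove convergence for a pointwise velocity law, and we make no claim of uniqueness.

\subsection{Notation for the capillary setting}

The liquid occupies a set of finite perimeter $L$ in a container $\Omega\subset\R^d$. Friction acts on a part $S$ of $\partial\Omega$. We write $\vol$ for volume, $|\cdot|$ for $(d-1)$-dimensional area, $\|\cdot\|$ for the norm of $L^1(S)$, and $\tr L$ for the trace of $\one_L$ on the wall. By $\overline L$ we mean the support of $\one_L$. Profiles converge in $L^1$. The state space is
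\[X=\{a\in L^\infty(S):0\leq a\leq1\},\]
with the weak$^*$ topology, in which it is compact and metrizable.

Blow-ups live in $\HH=\{x=(x',x_d):x_d>0\}$. We write $B'_r$ for the disc of radius $r$ centered at the origin of $\partial\HH$, and
\[H_-=\partial\HH\cap\{x_1<0\},\qquad \Gamma=\{x_1=x_d=0\}.\]
The \emph{polar angle} of $x\in\HH$ is the angle in $(0,\pi)$ between $(x_1,x_d)$ and $(1,0)$. For $\theta\in[0,\pi]$, the wedge $W_\theta$ is the set of points of polar angle greater than $\pi-\theta$.

\subsection{Energy formulation}\label{s.energy}

Let $\beta$ be the cosine of the Young angle and let $f(t,x)$ be the bulk potential. We extend each $a\in X$ by $(1+\beta)/2$ on $\partial\Omega\setminus S$, and set
\begin{align*}
\cA[L,a]&=\Per(L;\Omega)+\int_{\partial\Omega}|a-\tr L|,\\
\cE[t,L,a]&=\cA[L,a]-\int_S\beta a+\int_Lf(t,x)\,dx .
\end{align*}
If $a=\tr L$ on $S$, then up to a constant $\cE$ is the usual capillary energy $\Per(L;\Omega)-\int_{\partial\Omega}\beta\tr L+\int_Lf$. In general $\cE$ is its relaxation, in which films of zero thickness are charged by their area. The energy of a state is
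\[I(t,a)=\min\{\cE[t,L,a]:\vol(L)=v(t)\}.\]
In the unconstrained problem we drop the condition on the volume. We call $(t,L,a)$ an \emph{equilibrium} if $L$ attains the minimum. The volume constraint then has a Lagrange multiplier $p(t,L)$, and the power is
\[\cP(t,L)=\int_L\partial_tf(t,x)\,dx+p(t,L)\,v'(t).\]
In the unconstrained problem the last term is absent.

For a Wilhelmy plate, $\Omega$ is a vessel with the plate removed, $S$ is the surface of the plate, $f=gx_d$, and $v(t)$ moves the bath relative to the plate. The unconstrained problem with $f=g(x_d-F(t))$ is the analogue of the Dirichlet-forced limit in \cite{CF25}. The setting of \cite{AD} corresponds to $S=\partial\Omega$.

The advancing and receding angles are given by $\cos\theta_a=\beta-\mu_+$ and $\cos\theta_r=\beta+\mu_-$. The two (nonsymmetric) distances are
\begin{align*}
\Diss(a,a')&=\int_S\mu_+(a'-a)_++\mu_-(a'-a)_-,\\
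\Visc(a,a')&=\int_S(1+\cos\theta_a)(a'-a)_++(1-\cos\theta_r)(a'-a)_- .
\end{align*}
The weights in $\Visc$ are chosen so that, for $\lambda\in[0,1]$,
\begin{equation}\label{e.interval}
(\Diss+\lambda\Visc)(a,a')=\int_S(\beta-b_a^\lambda)(a'-a)_++(b_r^\lambda-\beta)(a'-a)_-,
\end{equation}
where
\[b_a^\lambda=(1-\lambda)\cos\theta_a-\lambda,\qquad b_r^\lambda=(1-\lambda)\cos\theta_r+\lambda .\]
Thus $[b_a^\lambda,b_r^\lambda]$ is the pinning interval when $\lambda=0$, and both of its ends reach $\pm1$ exactly when $\lambda=1$.

\begin{definition}\label{d.stable}
Let $\lambda\in[0,1]$. An equilibrium $(t,L,a)$ is \emph{$\lambda$-minimal} if
\[I(t,a)\leq I(t,a')+(\Diss+\lambda\Visc)(a,a')+o(\|a'-a\|)\quad\hbox{as }\|a'-a\|\to0 .\]
It is \emph{$\lambda$-stable} if it is a limit of $\lambda_n$-minimal equilibria $(t_n,L_n,a_n)$ with $\lambda_n\to\lambda$. \emph{Locally stable} means $0$-stable. The \emph{slope} $\slope(t,a)$ is the least $\lambda$ such that $(t,L,a)$ is $\lambda$-stable for some $L$.
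\end{definition}

This is the relaxed slope of \cite{AGS}, adapted to the presence of friction.

\subsection{Sign conventions}

Normals $\nu$ point out of the liquid, $\nu_\Omega$ points out of $\Omega$, and contact angles are measured in the liquid. The substitution
\begin{equation}\label{e.symmetry}
(L,a,\beta,f,v,\mu_\pm)\mapsto(\Omega\setminus L,\,1-a,\,-\beta,\,-f,\,\vol(\Omega)-v,\,\mu_\mp)
\end{equation}
exchanges the two phases. It changes $\cE$ by a function of $t$, preserves minimality and stability, and replaces $b_a^\lambda$ by $-b_r^\lambda$. We therefore prove statements only for advancing motion.

\subsection{Parameters and ellipticity hypotheses}\label{s.hyp}

Throughout, $d\geq3$, the set $\Omega$ is bounded, open and connected with smooth boundary, and $S$ is a union of connected components of $\partial\Omega$. We assume that $\beta\in C(\partial\Omega;[-1,1])$, that $\mu_\pm>0$ are constants, and that $[\beta-\mu_+,\beta+\mu_-]\subset(-1,1)$ on $S$. The forcing satisfies $f\in C^1([0,T]\times\overline\Omega)$ and $v\in C^1([0,T];(0,\vol\Omega))$. All constants may depend on these data.

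\subsection{Outline of the paper}

Section \ref{s.basic} collects the basic properties of equilibria. In Section \ref{s.blowup} we derive a weak contact angle condition and classify blow-ups of stable states. In Section \ref{s.cut} we estimate the cost of undoing a motion of the contact line inside a small disc. Section \ref{s.chain} contains the covering argument and the proof of Theorem \ref{t.chain}. Theorems \ref{t.main} and \ref{t.obstacle} are proved in Sections \ref{s.existence} and \ref{s.obstacle}.

\section{Basic properties of equilibria}\label{s.basic}

In this section we show that the volume constraint can be replaced by a penalization, and we expand the energy in time. The arguments are standard; compare \cite{AD,CF25}. It is convenient to work with the vector measure
\[\T_{L,a}=\nu\,\mathcal H^{d-1}|_{\partial^*L\cap\Omega}+(\tr L-a)\,\nu_\Omega\,\mathcal H^{d-1}|_{\partial\Omega},\]
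whose total mass is $\cA[L,a]$. Writing $\T=\nu|\T|$, its first variation is
\[\delta\T(Y)=\int(\nabla\cdot Y-\nu\cdot DY\nu)\,d|\T| .\]

\begin{lemma}\label{l.basic}
The minimum defining $I$ is attained, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item $I$ is continuous on $[0,T]\times X$, and Lipschitz for the norm $|t|+\|a\|$. The equilibria form a compact set, on which $\cP$ is continuous.
\item There is $\Lambda$ such that, if $L$ satisfies the volume constraint at time $t$, then for all $L'$ and $a'$
\begin{equation}\label{e.penalty}
I(t,a')\leq\cA[L',a']-\int_S\beta a'+\int_Lf(t,x)\,dx+\Lambda\vol(L\Delta L').
\end{equation}
\item Let $(t,L,a)$ be an equilibrium and let $t'$ be close to $t$. There is a diffeomorphism of $\Omega$, moving points by at most $C|t'-t|$, such that the image $\widetilde L$ of $L$ satisfies the volume constraint at time $t'$ and
\[\cE[t',\widetilde L,a]=I(t,a)+(t'-t)\,\cP(t,L)+o(|t'-t|).\]
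The error is uniform over all equilibria.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the constrained problem, the other being simpler. By the divergence theorem,
\[\int\xi\cdot d\T_{L,a}=\int_L\nabla\cdot\xi-\int_{\partial\Omega}a\,\xi\cdot\nu_\Omega .\]
So $\T_{L,a}$ is weak$^*$ continuous in $(L,a)$, and $\cA$ is lower semicontinuous. Since $\cE\geq\Per(L;\Omega)-C$ and $I\leq C$, the minimum is attained and $I$ is lower semicontinuous.

The sets $L'$ with bounded perimeter and with volume in a compact subinterval of $(0,\vol\Omega)$ form a compact family. As $\Omega$ is connected, there are finitely many fields $Y\in C_c^\infty(\Omega;\R^d)$ such that each set in the family has $\int_{L'}\nabla\cdot Y\geq1$ for one of them. The maps $\mathrm{id}+\sigma Y$ then correct any small error in the volume at a proportional cost in energy. This gives
\begin{equation}\label{e.exact}
I(t,a)=\min_{L'}\big\{\cE[t,L',a]+C|\vol(L')-v(t)|\big\},
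\end{equation}
because sets with large perimeter or large volume error do not compete when $C$ is large. Part (ii) follows.

For fixed $L'$ the energy is affine in $a$, since $\tr L'\in\{0,1\}$. So \eqref{e.exact} shows that $I$ is upper semicontinuous and Lipschitz. Compactness of the set of equilibria follows. The multiplier is determined by
\begin{equation}\label{e.EL}
\delta\T_{L,a}(Y)+\int_L\nabla\cdot(fY)=p(t,L)\int_L\nabla\cdot Y\quad\hbox{for }Y\in C^1_c(\Omega;\R^d).
\end{equation}
Along a convergent sequence of equilibria the masses $\cA$ converge, because $I$ is continuous. By Reshetnyak's theorem \cite[Theorem 2.39]{AFP} the first variations converge, and hence so does $p$. For (iii), use $\mathrm{id}+\sigma Y$ with $Y$ from the finite family, expand to first order, and apply \eqref{e.EL}.
\end{proof}

By \eqref{e.penalty}, every equilibrium is an almost-minimizer:
\begin{equation}\label{e.almost}
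\cA[L,a]\leq\cA[L',a]+\Lambda\vol(L\Delta L')\quad\hbox{for all }L'.
\end{equation}
In particular $|\T_{L,a}|(B_r(x))\leq Cr^{d-1}$, and both phases satisfy uniform density estimates in the interior of $\Omega$ \cite[Chapter 21]{Mag}.

Changing $a$ while keeping $L$ fixed, and using \eqref{e.interval}, we get
\begin{equation}\label{e.trivial}
I(t,a)\leq I(t,a')+(\Diss+\Visc)(a,a').
\end{equation}
So every equilibrium is $1$-minimal. The quadruples $(t,L,a,\lambda)$ with $(t,L,a)$ being $\lambda$-stable form a compact set. Hence $\slope$ is well defined and lower semicontinuous. Stability for one value of $\lambda$ implies stability for all larger values.

\begin{lemma}\label{l.trace}
If $(t,L,a)$ is $\lambda$-minimal and $\lambda<1$, then $a=\tr L$ on $S$.
\end{lemma}

\begin{proof}
Take $a'=a+\sigma(\tr L-a)$ on $S$, and bound $I(t,a')$ by $\cE[t,L,a']$. Minimality and \eqref{e.interval} give
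\[\sigma\int_S(1+b_a^\lambda)(\tr L-a)_++(1-b_r^\lambda)(\tr L-a)_-\leq o(\sigma).\]
Both coefficients are positive.
\end{proof}

\section{Blow-ups of stable states}\label{s.blowup}

In this section we turn stability into a form of the contact angle condition which survives limits. The condition makes no reference to a pointwise angle. Like Coulomb's law of friction, it says that the tangential force on the contact line is controlled by the normal force. We then prove two rigidity results for entire solutions.

\subsection{A weak contact angle condition}

For $y\in S$, let $\Psi_y$ denote boundary normal coordinates centered at $y$, for any choice of orthonormal frame. They map a neighborhood of $0$ in $\overline\HH$ to a neighborhood of $y$ in $\overline\Omega$, and small discs $B'_r$ to geodesic balls of $S$. A \emph{chart of size $r$ at $y$} is a map
\[\Psi(x)=\Psi_y(x_0+rx),\qquad x_0\in\partial\HH,\quad|x_0|\leq\sqrt r .\]
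To \emph{read} $(L,a)$ in the chart is to consider $(\Psi^{-1}(L),a\circ\Psi)$. After lengths are divided by $r$, the pulled-back metric tends to the Euclidean one in $C^1_{\mathrm{loc}}$ as $r\to0$, uniformly over all charts.

\begin{definition}\label{d.class}
Let $-1<b_1<b_2<1$. The class $\cM(b_1,b_2)$ consists of the pairs of sets $L\subset\HH$ and $A\subset\partial\HH$ of locally finite perimeter for which $\T=\T_{L,\one_A}$ has the following properties.
\begin{enumerate}[label=(M\arabic*)]
\item $|\T|(B_R)\leq|\T_{L',\one_A}|(B_R)$ whenever $L'\subset\HH$ and $L\Delta L'\Subset B_R$.
\item Let $b_0\in\R$ and let $w$ be a vector parallel to $\partial\HH$ such that
\[\gamma:=1-\max_{b\in\{b_1,b_2\}}\sqrt{b^2+(b-b_0)^2|w|^2}>0 .\]
Then, for every $\varphi\in C_c^1(\overline\HH;[0,\infty))$ which is independent of $x_d$ near $\partial\HH$,
\begin{equation}\label{e.M2}
\gamma\int\varphi\,d|D\one_A|\leq\delta\T\big(\varphi\,(w-e_d)\big)-b_0\int_Aw\cdot\nabla\varphi .
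\end{equation}
\end{enumerate}
\end{definition}

The class is invariant under dilations and under rigid motions of $\HH$.

\begin{lemma}\label{l.blowup}
Fix $\lambda<1$.
\begin{enumerate}[label=(\roman*)]
\item There are $C$ and $r_0$ such that every $\lambda$-stable equilibrium has $a=\one_A$ for a set $A$ with $\Per(A;B_r(y)\cap S)\leq Cr^{d-2}$ for all $y\in S$ and $r\leq r_0$.
\item Read a sequence of $\lambda$-stable equilibria in charts of size $r_n\to0$ at points $y_n\to y$. A subsequence converges in $L^1_{\mathrm{loc}}(\overline\HH)\times L^1_{\mathrm{loc}}(\partial\HH)$ to an element of $\cM(b_a^\lambda(y),b_r^\lambda(y))$.
\item If $(b_1^n,b_2^n)\to(b_1,b_2)$ with $-1<b_1<b_2<1$, then any sequence of elements of $\cM(b_1^n,b_2^n)$ has a subsequence converging to an element of $\cM(b_1,b_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: minimal states.} Read a $\lambda'$-minimal equilibrium, with $\lambda'<1$, in a chart of size $r$. By Lemma \ref{l.trace} it is a pair $(L,A)$ with $\one_A=\tr L$, and $\T$ is carried by $\Sigma=\partial^*L\cap\HH$. Fix $b_0,b_1,b_2,w,\varphi$ as in (M2), and let $Y=\varphi\,(w-e_d)$. We write $\omega$ for quantities which tend to zero, uniformly over the equilibria, when both $r$ and the supremum of $(b_1-b_a^{\lambda'})_++(b_r^{\lambda'}-b_2)_+$ over the image of the support of $\varphi$ tend to zero. We claim that
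\begin{equation}\label{e.approxM2}
(\gamma-\omega)\int\varphi\,d|D\one_A|\leq\delta\T(Y)-b_0\int_Aw\cdot\nabla\varphi+\omega .
\end{equation}

We push the liquid into the wall. For small $\sigma>0$ let
\[L_\sigma=(\mathrm{id}+\sigma Y)(L)\cap\HH,\qquad\one_{A_\sigma}=\tr L_\sigma .\]
The part of $\Sigma$ which leaves $\HH$ is $\Sigma_\sigma=\Sigma\cap\{x_d\leq\sigma\varphi(x')\}$. We use only those $\sigma$, almost all of them, for which the graph of $\sigma\varphi$ carries no area of $\Sigma$. As $\sigma\to0$ we have $|\Sigma_\sigma|\to0$, and the true area of the free surface changes by
\[\sigma\,\delta\T(Y)-|\Sigma_\sigma|+(\omega+o(1))(\sigma+|\Sigma_\sigma|).\]
Also $\vol(L\Delta L_\sigma)\leq C\sigma$, so the last term of \eqref{e.penalty} contributes at most $Cr\sigma$ in these units.

Let $\psi(q)=\max(b_1q,b_2q)$. By \eqref{e.interval}, the change in $-\int\beta a$ plus the friction is at most $\int\psi(\one_A-\one_{A_\sigma})+\omega|A\Delta A_\sigma|$. Follow the line from a point of $\partial\HH$ in the direction $e_d-w$ across the layer $\{0<x_d<\sigma\varphi\}$. Along it $\one_L$ passes from $\one_A$ to $\one_{A_\sigma}$, and at each crossing of $\Sigma_\sigma$ it drops by the sign of $\nu\cdot(e_d-w)$. Since $\psi$ is sublinear, the area formula gives
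\[\int\psi(\one_A-\one_{A_\sigma})\leq\int_{\Sigma_\sigma}\psi\big(\nu\cdot(e_d-w)\big),\qquad|A\Delta A_\sigma|\leq C|\Sigma_\sigma| .\]
Minimality and \eqref{e.penalty} now yield
\begin{equation}\label{e.layer}
\int_{\Sigma_\sigma}\Big(1-\psi\big(\nu\cdot(e_d-w)\big)\Big)\leq\sigma\,\delta\T(Y)+(\omega+o(1))(\sigma+|\Sigma_\sigma|).
\end{equation}
For $b\in\{b_1,b_2\}$ we have
\[1-b\,\nu\cdot(e_d-w)=1-\nu\cdot\big(be_d-(b-b_0)w\big)+b_0\,\nu\cdot w\geq\gamma+b_0\,\nu\cdot w .\]
The divergence theorem, applied to $w$ on the part of $L$ in the layer, gives
\[\int_{\Sigma_\sigma}\nu\cdot w=\sigma\int\one_L(x',\sigma\varphi(x'))\,w\cdot\nabla\varphi\,dx'=\sigma\int_Aw\cdot\nabla\varphi+o(\sigma).\]
Finally, let $L^\xi$ be the slice of $L$ at height $\xi$, so that $L^\xi\to A$ as $\xi\to0$. By the coarea formula,
\[|\Sigma_\sigma|\geq\sigma\int_0^\infty\Per(L^{\sigma\xi};\{\varphi>\xi\})\,d\xi .\]
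Fatou's lemma and lower semicontinuity of the perimeter give $\liminf|\Sigma_\sigma|/\sigma\geq\int\varphi\,d|D\one_A|$. Inserting the last three facts in \eqref{e.layer} proves \eqref{e.approxM2}.

\emph{Step 2: limits.} Take $w=0$ and $b_2=-b_1$ close to $1$ in \eqref{e.approxM2}. Together with the area bound this gives the perimeter bound in (i) for all $\lambda'$-minimal equilibria with $\lambda'\leq(1+\lambda)/2$. Part (i) follows by compactness and lower semicontinuity.

For (ii), a diagonal argument lets us assume that the $n$th equilibrium is $\lambda_n$-minimal, with $\lambda_n\to\lambda$. The area and perimeter bounds give a convergent subsequence. The usual cut-and-paste argument for almost-minimizers \cite[Theorem 21.14]{Mag} applies to \eqref{e.almost}: the wall term of a fixed competitor converges because the contact sets converge in $L^1_{\mathrm{loc}}$. It shows that the limit satisfies (M1) and that $|\T_n|\overset{*}{\rightharpoonup}|\T|$. By Reshetnyak's theorem $\delta\T_n(Y)\to\delta\T(Y)$, so \eqref{e.approxM2} becomes \eqref{e.M2}. The proof of (iii) is the same, with the area bound coming from (M1) and the perimeter bound from (M2) with $w=0$.
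\end{proof}

In (ii) and (iii), the interior density estimates show that a limit in $\HH$ of points of $\overline{L_n}$ belongs to $\overline L$. The same holds for the complements.

\subsection{Two rigidity results}

\begin{proposition}\label{p.bernstein}
If $(L,H_-)\in\cM(b_1,b_2)$, then $L=W_\theta$ for some $\theta$ with $b_1\leq\cos\theta\leq b_2$.
\end{proposition}

\begin{proof}
View $\T$ as a rectifiable $(d-1)$-current of multiplicity one with boundary $\Gamma$. It is area minimizing in $\R^d$. Indeed, projecting a competitor onto $\overline\HH$ does not increase its mass. The result has the form $\T_{u,\one_{H_-}}$ for an integer-valued $BV$ function $u$ in place of $\one_L$, and truncating $u$ to $[0,1]$ does not increase the mass either.

We use the boundary regularity theorem of Hardt and Simon \cite{HS} in the following form. For an area minimizing current of codimension one whose boundary is a smooth submanifold with multiplicity one, a tangent cone at a boundary point is either a half-hyperplane with multiplicity one, or a hyperplane with multiplicities $k$ and $k-1\geq1$ on the two sides of the boundary.

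By Lemma \ref{l.blowup}(iii), all limits of dilations of $(L,H_-)$ about the origin belong to $\cM(b_1,b_2)$, so they have multiplicity one. The tangent cones of $\T$ at the origin are therefore half-hyperplanes. By the monotonicity formula at a flat boundary \cite{All}, a blow-down of $\T$ is a cone. It is its own tangent cone, so it too is a half-hyperplane. Thus the density ratio of $\T$ at the origin equals $1/2$ at all scales. Hence $\T$ is a cone, and so a half-hyperplane. This means that $L=W_\theta$ for some $\theta\in[0,\pi]$.

For this pair, integration by parts turns \eqref{e.M2} into
\[\gamma\leq\sin\theta+(\cos\theta-b_0)\,w\cdot e_1 .\]
Choose $b_0\in(b_1,b_2)$ and $\kappa>0$ such that $|b_i-b_0|=\kappa\sqrt{1-b_i^2}$ for $i=1,2$. Then $\gamma>0$ whenever $|w|<1/\kappa$. It follows that $\sin\theta>0$ and $|\cos\theta-b_0|\leq\kappa\sin\theta$. Since $b\mapsto(b-b_0)/\sqrt{1-b^2}$ is strictly increasing on $(-1,1)$, this says that $b_1\leq\cos\theta\leq b_2$.
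\end{proof}

Combining this with Lemma \ref{l.blowup} and De Giorgi's blow-up theorem for $A$, we recover the pinned contact angle condition.

\begin{corollary}\label{c.angle}
Let $(t,L,a)$ be locally stable. Then $a=\one_A$, where the perimeter of $A$ is bounded by a constant depending only on the data. At every $y\in\partial^*A$, every blow-up of $L$ is a wedge of angle $\theta\in[\theta_r(y),\theta_a(y)]$.
\end{corollary}

The second result assumes only that a half-plane is dry. The contact set may be arbitrary on the other side.

\begin{proposition}\label{p.onesided}
Let $(L,A)\in\cM(b_1,b_2)$, with $A\subset H_-$ and $L\subset W_{\theta'}$ for some $\theta'<\pi$. Then $L\subset W_{\arccos b_1}$.
\end{proposition}

\begin{proof}
Let $\theta$ be the least angle with $L\subset W_\theta$, and suppose that $\theta>\arccos b_1$. Let $\Pi=\partial W_\theta\cap\HH$. There are points of $\overline L\cap\HH$ whose polar angles tend to $\pi-\theta$. Translate along $\Gamma$ and dilate so that they converge to a point of $\Pi$, and pass to the limit by Lemma \ref{l.blowup}(iii). We obtain a new pair, still called $(L,A)$, with $A\subset H_-$, $L\subset W_\theta$ and $\overline L\cap\Pi\neq\emptyset$.

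At a point of $\overline L\cap\Pi$, the tangent cones of $L$ lie in a half-space, so they are half-spaces \cite[Theorem 15.5]{Giu}. Thus $\partial L$ is smooth near this point, and by the strong maximum principle it coincides there with $\Pi$. Since $\Pi$ is connected,
\begin{equation}\label{e.face}
L=W_\theta\ \hbox{ in a neighborhood of }\Pi\hbox{ in }\HH .
\end{equation}

We claim that $G=W_\theta\setminus L$ is null. Otherwise, let $\theta''\in(0,\theta]$ be the least angle with $G\subset W_{\theta''}$, and let $\Pi''=\partial W_{\theta''}\cap\HH$. By \eqref{e.face}, $\overline G$ does not meet $\Pi$. Comparing $L$ with $L\cup(G\cap B)$, for balls $B\Subset\HH$, shows that $G$ satisfies the usual lower density estimate. So we may pass to a limit as before and assume that $\overline G$ meets $\Pi''$. The limit still has $\Pi\subset\overline L$, so \eqref{e.face} still holds, and therefore $\theta''<\theta$. By the maximum principle again, $G=W_{\theta''}$ near $\Pi''$. Thus $L$ contains the wedge $W_\theta\setminus W_{\theta''}$, whose opening is less than $\pi$, and both faces of this wedge are part of $\partial L$. Cutting a long triangular prism from its edge lowers the area. This contradicts (M1).

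So $L=W_\theta$. For $w=0$ the right side of \eqref{e.M2} equals $\sin\theta\int_\Gamma\varphi$, since the part of $\T$ in $\partial\HH$ does not contribute. Hence $D\one_A$ is supported on $\Gamma$, and $A$ is either empty or $H_-$. If $A$ is empty, then $\T$ is the whole boundary of $W_\theta$, and cutting off a prism again contradicts (M1). If $A=H_-$, then Proposition \ref{p.bernstein} gives $\cos\theta\geq b_1$, which is also a contradiction.
\end{proof}

\section{The cost of drying a small disc}\label{s.cut}

In this section we fix $\lambda<1$ and $0<\epsilon<\min\{1,1+\min_Sb_a^\lambda\}$. We first show that a stable profile avoids a definite region above a nearly dry disc. We then use that region as the obstacle in an auxiliary minimization problem.

Let $Q=B'_1$ and $Q^-=B'_1-2e_1$, two discs which are tangent at $-e_1$. Given $y\in S$, define an angle $\alpha(\xi)\in(0,\pi)$ and a radius $\rho(\xi)$, for small $\xi\geq0$, by
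\[\cos\alpha(\xi)=\epsilon-b_a^\lambda(y)-2d\,\xi,\qquad\rho'(\xi)=-\cot\alpha(\xi),\qquad\rho(0)=1 .\]
We write $\alpha_0=\alpha(0)$, and note that $\alpha_0<\pi-\arccos b_a^\lambda(y)$. For $h$ so small that $1/2\leq\rho\leq2$ on $[0,2h]$, let
\[U=\{0<x_d<2h,\ |x'|<\rho(x_d)\},\qquad K=U\cap\{x_d>h\}.\]
So $U$ is a thin solid of revolution standing on $Q$, and $K$ is its upper half. In a chart at $y$, the sets $U$ and $K$ are always the ones associated with $y$.

\subsection{A region which the liquid cannot enter}

\begin{lemma}\label{l.clear}
There are $h,r_1>0$ and $0<\eta\leq|Q|$ with the following property. If a $\lambda$-stable equilibrium, read in a chart of size $r\leq r_1$, satisfies
\[\int_Qa+\int_{Q^-}(1-a)\leq\eta,\]
then $\overline L\cap\overline K=\emptyset$.
\end{lemma}

\begin{proof}
Suppose not, and take $h_k\to0$. For each $k$, send $\eta$ and $r_1$ to zero and apply Lemma \ref{l.blowup}(ii). We get $y_k\in S$ and $(L_k,A_k)\in\cM(b_a^\lambda(y_k),b_r^\lambda(y_k))$ such that
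\[A_k\cap Q=\emptyset,\qquad Q^-\subset A_k,\qquad\hbox{there is a point }q^k\in\overline{L_k}\cap\overline{K_k}.\]
Here $K_k$ is built from $y_k$ and $h_k$. Along a subsequence, $y_k\to y$ and $(L_k,A_k)\to(L,A)$.

\emph{Step 1: a ball free of liquid.} The blow-up of $A$ at $-e_1$ is $H_-$. By Proposition \ref{p.bernstein}, the blow-ups of $L$ there are wedges of angle less than $\pi$. So, given $\epsilon_0>0$, there is a ball $B_{4\delta}(z)$ with $z\in\partial\HH$ and $B_{4\delta}(z)\cap\partial\HH\Subset Q$ in which $L$ has volume less than $\epsilon_0\delta^d$. The same is true of $L_k$ for large $k$.

In this ball the wall is dry, so $|\T_{L_k,\one_{A_k}}|$ is the full perimeter measure of $L_k$ as a subset of $\R^d$. By (M1), removing a ball from $L_k$ does not lower this perimeter. The usual lower density estimate therefore holds up to the wall. For a dimensional choice of $\epsilon_0$, it gives $L_k\cap B_{2\delta}(z)=\emptyset$ for large $k$.

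\emph{Step 2: a Hopf lemma.} Take a smooth $\chi\geq0$, not identically zero, supported in $B_\delta(z)\cap\partial\HH$. Solve $-\Delta u_0=\chi-\epsilon_1$ in $Q$ with zero boundary values. For small $\epsilon_1>0$ we have $u_0\geq c(1-|x'|)$. Let $u$ be a small positive multiple of $u_0$, and set
\[V=\{x'\in Q,\ 0<x_d<u(x')\},\qquad\zeta=\frac{(-\nabla u,1)}{\sqrt{1+|\nabla u|^2}} .\]
If the multiple is small enough, then $\nabla\cdot\zeta<0$ outside the cylinder over $B_\delta(z)\cap\partial\HH$, and the part of $V$ inside that cylinder lies in $B_{2\delta}(z)$. So $\nabla\cdot\zeta<0$ on $F=L_k\cap V$. Replacing $L_k$ by $L_k\setminus V$ changes the mass of $\T$ by at most
\[|\partial^*F\cap\operatorname{graph}u|-\Per(F;V)-|\partial^*F\cap Q|\leq\int_F\nabla\cdot\zeta .\]
By (M1), $F$ is null. Hence there is $c>0$ such that, for all large $k$,
\begin{equation}\label{e.hopf}
L_k\cap\{0<x_d<c(1-|x'|)\}=\emptyset .
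\end{equation}

\emph{Step 3: blow-up at the touching point.} Write $q^k=(q',q_d)$. Then
\[h_k\leq q_d\leq2h_k,\qquad1-|q'|\geq q_d\cot\alpha_0(y_k)-Ch_k^2,\]
and $1-|q'|\leq Ch_k$ by \eqref{e.hopf}. Move the point $q'/|q'|\in\partial Q$ to the origin, rotate so that the inner normal of $Q$ there is $e_1$, and dilate by $1/h_k$. A subsequence converges to a pair $(L_\infty,A_\infty)\in\cM(b_a^\lambda(y),b_r^\lambda(y))$ with $A_\infty\subset H_-$. By \eqref{e.hopf}, $L_\infty$ lies in a wedge $W_{\theta'}$ with $\theta'<\pi$. The points $q^k$ converge to a point of $\overline{L_\infty}\cap\HH$ whose polar angle is at most $\alpha_0(y)<\pi-\arccos b_a^\lambda(y)$. This contradicts Proposition \ref{p.onesided}.
\end{proof}

\subsection{An auxiliary obstacle problem}

From now on $h$ and $\eta$ are fixed by Lemma \ref{l.clear}. For a chart $\Psi$ and $a\in X$, define
\[\Theta_\Psi(a)=\min_{\Psi(K)\subset G\subset\Psi(U)}\Big\{\Per(G;\Omega)+\int_{\Psi(Q)}|1-a-\tr G|+\Lambda\vol(G)\Big\}.\]
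One should think of $G$ as a bubble of gas. The functional $\Theta_\Psi$ depends only on the restriction of $a$ to $\Psi(Q)$, and it is $1$-Lipschitz in $L^1(\Psi(Q))$. It involves neither the time nor the profile $L$.

\begin{lemma}\label{l.cut}
Let $\Psi$ be a chart of size $r$.
\begin{enumerate}[label=(\roman*)]
\item As $r\to0$, uniformly in $\Psi$ and $a$,
\[\Theta_\Psi(0)-\Theta_\Psi(a)\leq\cos\alpha_0\int_{\Psi(Q)}a+o(r^{d-1}).\]
\item Suppose that $L\cap\Psi(K)=\emptyset$ and that $a'=a$ outside $\Psi(Q)$. Then there is $L'$ with $L\setminus\Psi(U)\subset L'\subset L$ and
\[\cA[L',a']+\Lambda\vol(L\setminus L')\leq\cA[L,a]+\Theta_\Psi(a')-\Theta_\Psi(a)+2\int_S(a'-a)_+ .\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The volume term and the distortion of the chart change $\Theta_\Psi$ by $o(r^{d-1})$. So it suffices to prove the inequality, without error, for the flat problem with $r=1$ and $\Lambda=0$. Taking $G=U$ shows that $\Theta(0)\leq\Per(U;\HH)$. Consider
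\[\zeta(x)=\sin\alpha(x_d)\,\frac{x'}{\rho(x_d)}+\cos\alpha(x_d)\,e_d .\]
This field has $|\zeta|\leq1$ in $U$, and it equals the outer normal on the lateral boundary of $U$. Moreover $\zeta\cdot e_d=\cos\alpha_0$ on $Q$, and
\[\nabla\cdot\zeta=(d-1)\sin\alpha/\rho-2d\leq0 .\]
If $K\subset G\subset U$, then $F=U\setminus G$ does not reach the top of $U$. The divergence theorem on $F$ gives
\[\Per(U;\HH)-\Per(G;\HH)=|\partial^*F\cap\partial U\cap\HH|-\Per(F;U)\leq\cos\alpha_0\int_Q(1-\tr G).\]
Since $|1-a-\tr G|\geq\cos\alpha_0\,(1-\tr G-a)$, we conclude that $\Theta(a)\geq\Per(U;\HH)-\cos\alpha_0\int_Qa$.

(ii) Let $G$ be a minimizer for $\Theta_\Psi(a')$, and set $L'=L\setminus G$ and $G'=G\setminus L$. The hypothesis on $L$ makes $G'$ a competitor for $\Theta_\Psi(a)$. By submodularity,
\[\Per(L';\Omega)+\Per(G';\Omega)\leq\Per(L;\Omega)+\Per(G;\Omega).\]
Also $\vol(L\setminus L')+\vol(G')=\vol(G)$. On $\Psi(Q)$ we have
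\[|a'-\tr L'|+|1-a-\tr G'|\leq|a-\tr L|+|1-a'-\tr G|+2(a'-a)_+ .\]
To check this, consider the four values of $(\tr L,\tr G)$. At $(0,0)$ it reads $a'-a\leq a-a'+2(a'-a)_+$, and at the other three it holds with equality even without the last term. Adding the three relations proves (ii).
\end{proof}

\section{The chain rule}\label{s.chain}

We now prove Theorem \ref{t.chain}. Fix an admissible curve $(\ts,a)$, a number $\lambda<1$, and a compact set $Z\subset(0,1)$ on which $\slope(\ts,a)\leq\lambda$. By Lemma \ref{l.blowup}(i), $a(s)$ is an indicator function for $s\in Z$.

The derivative $m=\partial_sa$ is a finite signed measure on $(0,1)\times S$. Its structure is recalled in Lemma \ref{l.slice}, and we use the slices $m_x$ defined there. For $E\subset(0,1)\times S$ we write $E^Z=E\cap(Z\times S)$. Let $\epsilon$, $h$ and $\eta$ be as in Section \ref{s.cut}.

\subsection{Covering the swept area}

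\begin{definition}
An \emph{advancing box} is a set $\cB=[s_1,s_2]\times\Psi(\overline Q)$, where $\Psi$ is a chart, such that:
\begin{enumerate}[label=(\alph*)]
\item $|m|(\cB)\leq(1+\epsilon)\,m^+(\cB^Z)$;
\item $\overline L\cap\Psi(\overline K)=\emptyset$ whenever $s\in Z\cap[s_1,s_2]$ and $(\ts(s),L,a(s))$ is $\lambda$-stable;
\item $\Theta_\Psi(a(s_1))-\Theta_\Psi(a(s_2))\leq\int_{\cB^Z}(4\epsilon-b_a^\lambda)\,dm^+$.
\end{enumerate}
\emph{Receding boxes} are defined through the symmetry \eqref{e.symmetry}. For them, the right side of (c) is $\int_{\cB^Z}(4\epsilon+b_r^\lambda)\,dm^-$.
\end{definition}

\begin{lemma}\label{l.cover}
Let $O\subset(0,1)\times S$ be open. There are finitely many disjoint advancing boxes $\cB_j\subset O$, with charts of arbitrarily small size, such that
\[m^+\Big(O^Z\setminus\bigcup_j\cB_j\Big)\leq\epsilon .\]
\end{lemma}

\begin{proof}
It suffices to find such boxes with $\sum_jm^+(\cB_j^Z)\geq c\,m^+(O^Z)$, for some $c>0$ independent of $O$. We can then remove these closed boxes from $O$ and iterate.

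We choose constants in the following order. Let $\eta_0=\epsilon\eta/8$. Let $\varrho_0$ be given by Lemma \ref{l.flat} for the tolerance $\eta_0/2$ and the perimeter bound of Lemma \ref{l.blowup}(i). Let $0<\eta_1<1/16$ satisfy $4\eta_1|Q|\varrho_0^{1-d}\leq\eta_0$.

\emph{Step 1: localization.} Let $J=(\sigma_1,\sigma_2)$ be a dyadic interval of generation $k$. Let $E_J$ be the set of $x\in S$ such that $\overline J\times\{x\}\subset O$, the function $a(\cdot,x)$ jumps from $0$ to $1$ at a point of $J\cap Z$, and $|m_x|(J)\leq1+\eta_1$. By Lemma \ref{l.slice}, for a.e.\ $x$ the number of intervals $J$ with $x\in E_J$ tends to $m_x^+(\{s\in Z:(s,x)\in O\})$ as $k\to\infty$. By Fatou's lemma we may fix $k$ such that $\sum_J|E_J|\geq\frac12m^+(O^Z)$.

On $E_J$, the integrable function
\[g_J(x)=a(\sigma_1,x)+1-a(\sigma_2,x)+m_x^-(J)+m_x^+(J\setminus Z)\]
is at most $2\eta_1$. By the theorems of Lebesgue and Vitali, half of $E_J$ can be covered by finitely many disjoint geodesic balls $D$ of arbitrarily small radius, such that $\overline J\times\overline D\subset O$ and the mean of $g_J$ over $D$ is at most $3\eta_1$. It remains to find, for each such ball, an advancing box $\cB\subset J\times D$ with $m^+(\cB^Z)\geq c|D|$.

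\emph{Step 2: the initial time.} The mean of $a(s)$ over $D$ is a Lipschitz function of $s$. It is at most $3\eta_1$ at $\sigma_1$ and at least $1-3\eta_1$ at $\sigma_2$, and its variation on $J\setminus Z$ is at most $3\eta_1$. So it lies in $[1/3,2/3]$ at some $s_1\in J\cap Z$. Let $r$ be the radius of $D$, and apply Lemma \ref{l.flat} to $a(s_1)$ in the normal coordinates of $D$. For small $r$ we obtain a chart $\Psi$ at the center of $D$, of size between $\varrho_0r$ and $r$, with $\Psi(\overline Q\cup\overline{Q^-})\subset D$ and
\[\int_Qa(s_1)+\int_{Q^-}(1-a(s_1))\leq\eta_0,\qquad\int_{Q\cup Q^-}g_J\leq\eta_0 .\]
Here and in the next step we read everything in $\Psi$, and divide true areas by the $(d-1)$st power of its size. The resulting measure differs from Lebesgue measure by a factor $1+o(1)$ as $r\to0$.

\emph{Step 3: the final time.} We have $\int_Qa(s_1)<\eta/2<\int_Qa(\sigma_2)$. Let $s_2$ be the first parameter after $s_1$ at which $\int_Qa=\eta/2$, and let $\cB=[s_1,s_2]\times\Psi(\overline Q)$. The bound on $g_J$ controls the area which recedes from $Q^-$. So for $s\in[s_1,s_2]$,
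\[\int_Qa(s)+\int_{Q^-}(1-a(s))\leq\frac\eta2+2\eta_0\leq\frac{3\eta}4 ,\]
and (b) follows from Lemma \ref{l.clear}.

Let $M=m^+(\cB^Z)$. We have $|m(\cB)-\eta/2|\leq\eta_0$, and $|m|(\cB)-M\leq\eta_0$ by the bound on $g_J$. Hence $|M-\eta/2|\leq2\eta_0$, and in particular $M\geq\eta/4$. This gives (a), and also the required bound $m^+(\cB^Z)\geq c|D|$ in the original units. Finally, by Lemma \ref{l.cut}(i),
\[\Theta_\Psi(a(s_1))-\Theta_\Psi(a(s_2))\leq\eta_0+\frac\eta2\cos\alpha_0+o(1)\leq M\cos\alpha_0+3\eta_0+o(1).\]
For small $r$ the right side is at most $(\cos\alpha_0+2\epsilon)M$. Since $\cos\alpha_0$ is the value of $\epsilon-b_a^\lambda$ at the center of $D$, and $b_a^\lambda$ is uniformly continuous, we obtain (c).
\end{proof}

\subsection{Undoing the motion}

\begin{proof}[Proof of Theorem \ref{t.chain}]
Write $e(s)=I(\ts(s),a(s))$, which is a Lipschitz function. For $s\in Z$, let $\overline\cP(s)$ be the maximum of $\cP(\ts(s),L)$ over all $L$ such that $(\ts(s),L,a(s))$ is $\lambda$-stable. This function is upper semicontinuous. We will show that
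\begin{equation}\label{e.goal}
\int_Z\big(\overline\cP\,\dot\ts-\dot e\big)\,ds\leq\int_{Z\times S}(\beta-b_a^\lambda)\,dm^++\int_{Z\times S}(b_r^\lambda-\beta)\,dm^- .
\end{equation}
By \eqref{e.interval} and Lemma \ref{l.slice}, the right side equals $\int_Z(|\dot a|_{\Diss}+\lambda|\dot a|_{\Visc})$. Since $Z$ is an arbitrary compact subset of $\{\slope(\ts,a)\leq\lambda\}\cap(0,1)$, and $\dot\ts\geq0$, this proves \eqref{e.chain} for each fixed $\lambda<1$. Approximating $\lambda$ from above by rationals gives one exceptional set for all $\lambda<1$. For $\lambda=1$, Lemma \ref{l.basic}(iii) and \eqref{e.trivial} give
\[e(s-\delta)\leq e(s)-\cP(\ts(s),L)\big(\ts(s)-\ts(s-\delta)\big)+(\Diss+\Visc)(a(s-\delta),a(s))+o(\delta),\]
which implies \eqref{e.chain} directly.

The measures $m^\pm$ are mutually singular. So there are open sets $O^\pm\subset(0,1)\times S$, at positive distance from each other, which carry all but $\epsilon$ of the mass of $m^\pm$. Apply Lemma \ref{l.cover} to $O^+$, and its receding version to $O^-$. We get finitely many disjoint boxes $\cB_j=[s_1^j,s_2^j]\times\Psi_j(\overline Q)$, with associated sets $U_j=\Psi_j(U)$ and $K_j=\Psi_j(K)$ and functionals $\Theta_j$. We call $\cB_j$ \emph{active} at $s$ if $s_1^j<s<s_2^j$. We take the charts so small that, if an advancing and a receding box are active at the same $s$, then their sets $\overline{U_j}$ are disjoint.

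Let $n$ be what remains of $|m|$ after we subtract $m^+$ on the advancing boxes and $m^-$ on the receding boxes. Then $n(Z\times S)\leq4\epsilon$.

Fix $s\in Z$ which is not an endpoint of a box, and let $L$ attain $\overline\cP(s)$. For small $\delta>0$, let $\widetilde L$ be the profile given by Lemma \ref{l.basic}(iii) for the time $\ts(s-\delta)$. It is obtained by moving points a distance $O(\delta)$. By (b), for small $\delta$ it avoids $K_j$ for each active advancing box, and contains $K_j$ for each active receding box.

Starting from $(\widetilde L,a(s))$, we go through the active boxes one at a time. For each, we replace the state on $\Psi_j(Q)$ by $a(s-\delta)$, and modify the profile by Lemma \ref{l.cut}(ii) or by its receding version. The discs $\Psi_j(Q)$ are disjoint. An advancing box only removes liquid, and a receding box only adds liquid, in each case within $U_j$. So the hypothesis of Lemma \ref{l.cut}(ii) remains true for all the boxes still to be treated. At the end we replace the state by $a(s-\delta)$ on the rest of $S$, which changes $\cA$ by at most the $L^1$ norm of the difference. We arrive at a profile $L'$ with
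\begin{multline*}
\cA[L',a(s-\delta)]+\Lambda\vol(L'\Delta\widetilde L)\\
\leq\cA[\widetilde L,a(s)]+\sum_{j\ \mathrm{active}}\Big(\Theta_j(a(s-\delta))-\Theta_j(a(s))\Big)+2n\big([s-\delta,s]\times S\big).
\end{multline*}
By \eqref{e.penalty} and Lemma \ref{l.basic}(iii), it follows that
\begin{multline*}
e(s-\delta)-e(s)+\overline\cP(s)\big(\ts(s)-\ts(s-\delta)\big)\leq\int_S\beta\,\big(a(s)-a(s-\delta)\big)\\
+\sum_{j\ \mathrm{active}}\Big(\Theta_j(a(s-\delta))-\Theta_j(a(s))\Big)+2n\big([s-\delta,s]\times S\big)+o(\delta).
\end{multline*}
Every term here, other than $o(\delta)$, is built from increments of Lipschitz functions of $s$. Divide by $\delta$, send $\delta\to0$ at a.e.\ $s\in Z$, and integrate over $Z$:
\begin{equation}\label{e.integrated}
\int_Z\big(\overline\cP\,\dot\ts-\dot e\big)\,ds\leq\int_{Z\times S}\beta\,dm-\sum_j\int_{Z\cap[s_1^j,s_2^j]}\frac{d}{ds}\Theta_j(a(s))\,ds+8\epsilon .
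\end{equation}
Since $\Theta_j$ is $1$-Lipschitz in $L^1(\Psi_j(Q))$, for an advancing box we have, by (a) and (c),
\begin{align*}
-\int_{Z\cap[s_1^j,s_2^j]}\frac{d}{ds}\Theta_j(a(s))\,ds&\leq\Theta_j(a(s_1^j))-\Theta_j(a(s_2^j))+|m|(\cB_j\setminus\cB_j^Z)\\
&\leq\int_{\cB_j^Z}(5\epsilon-b_a^\lambda)\,dm^+ .
\end{align*}
For a receding box the bound is $\int_{\cB_j^Z}(5\epsilon+b_r^\lambda)\,dm^-$. We sum over $j$, and use again that $n(Z\times S)\leq4\epsilon$. Then \eqref{e.integrated} gives \eqref{e.goal} up to an error $C\epsilon(1+|m|((0,1)\times S))$. Since $\epsilon$ is arbitrary, we are done.
\end{proof}

\section{Existence of balanced viscosity solutions}\label{s.existence}

In this section we pass to the limit in discrete schemes. We state the convergence criterion so that it covers both \eqref{e.scheme} and the scheme of Section \ref{s.obstacle}.

\subsection{Limits of discrete paths}

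A \emph{discrete path of mesh $\delta$} is a finite sequence $(t_k,a_k)$, with $t_k$ nondecreasing from $0$ to $T$, such that:
\begin{enumerate}[label=(D\arabic*)]
\item $t_k-t_{k-1}+\|a_k-a_{k-1}\|\leq\delta$ for each $k\geq1$.
\item For each $k\geq1$ there are $\tilde a_k\in X$ and $\tilde\lambda_k\in[0,1]$ with $\|\tilde a_k-a_{k-1}\|\leq\delta$ and $\slope(t_k,\tilde a_k)\leq\tilde\lambda_k$, such that
\[I(t_k,a_k)+(\Diss+\tilde\lambda_k\Visc)(a_{k-1},a_k)\leq I(t_k,a_{k-1}).\]
\item $\sum_k(t_k-t_{k-1})\,\slope(t_{k-1},a_{k-1})\leq\delta$.
\end{enumerate}
We join consecutive points by segments, and parametrize the result on $[0,1]$ proportionally to its length in the norm $|t|+\|a\|$.

\begin{lemma}\label{l.limit}
Let $(\ts^n,a^n)$ be discrete paths starting from $a_0$, with mesh tending to zero. A subsequence converges, uniformly in $[0,T]\times X$, to a balanced viscosity solution.
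\end{lemma}

\begin{proof}
By (D2) and the Lipschitz bound on $I$, the lengths are uniformly bounded. So the curves are uniformly Lipschitz, and a subsequence converges to an admissible curve $(\ts,a)$.

\emph{Local stability.} For the $n$th path, choose $L_k$ such that $(t_k,L_k,a_k)$ is $\slope(t_k,a_k)$-stable. For $t_{k-1}\leq t<t_k$, let
\[P_n(t)=\cP(t_{k-1},L_{k-1}),\qquad\slope_n(t)=\slope(t_{k-1},a_{k-1}).\]
By (D3) we may assume that $\slope_n\to0$ a.e. Let $P=\limsup_nP_n$, a bounded measurable function. Almost every $t$ has $\slope_n(t)\to0$ and has a single preimage $s$ under $\ts$. For such $t$, the points $(t_{k-1},a_{k-1})$ converge to $(t,a(s))$. Choose a subsequence, depending on $t$, along which $P_n(t)\to P(t)$ and the profiles converge. The limit $L(t)$ makes $(t,L(t),a(s))$ locally stable, and $\cP(t,L(t))=P(t)$. Every $s$ near which $\ts$ is not constant is a limit of such parameters. So Definition \ref{d.bv}(1) follows from the lower semicontinuity of $\slope$.

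\emph{Energy inequality.} Let $\lambda_n(s)=\tilde\lambda_k$ on the $k$th segment. Summing (D2) and using Lemma \ref{l.basic}(iii), we get
\[I(T,a^n(1))+\int_0^1\big(|\dot a^n|_{\Diss}+\lambda_n|\dot a^n|_{\Visc}\big)\,ds\leq I(0,a_0)+\int_0^TP_n\,dt+o(1).\]
Both distances are weak$^*$ lower semicontinuous. Hence weak$^*$ limits in $L^\infty(0,1)$ of the speeds of $a^n$ dominate the speeds of $a$. Also $\liminf_n\lambda_n\geq\slope(\ts,a)$ pointwise, by (D2) and the lower semicontinuity of $\slope$. We bound $\lambda_n$ below by $\inf_{j\geq N}\lambda_j$, and send $n\to\infty$ and then $N\to\infty$. With Fatou's lemma on the right side, this gives
\[I(T,a(1))+\int_0^1\big(|\dot a|_{\Diss}+\slope(\ts,a)|\dot a|_{\Visc}\big)\,ds\leq I(0,a_0)+\int_0^TP\,dt .\]

\emph{Energy balance.} The last inequality says that the function
\[\frac{d}{ds}I(\ts,a)+|\dot a|_{\Diss}+\slope(\ts,a)|\dot a|_{\Visc}-P(\ts)\,\dot\ts\]
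has nonpositive integral. It is nonnegative a.e.\ by Theorem \ref{t.chain}. Indeed, where $\dot\ts=0$ we take $\lambda=\slope(\ts,a)$. At a.e.\ $s$ with $\dot\ts(s)>0$, the profile $L(\ts(s))$ is defined, and we take it together with $\lambda=0$. So the function vanishes a.e., which is \eqref{e.balance}.
\end{proof}

\subsection{The viscous scheme}

\begin{proof}[Proof of Theorem \ref{t.main}]
We check that \eqref{e.scheme} produces discrete paths of vanishing mesh, using De Giorgi's variational interpolation \cite[Chapter 3]{AGS}. Let $t_k=k\tau$. For $0<\sigma\leq\tau$, define
\[\Phi(\sigma)=\min_{a\in X}\Big\{I(t_k,a)+\Diss(a_{k-1},a)+\frac\ep{2\sigma}\Visc(a_{k-1},a)^2\Big\}.\]
The minimum is attained, since $X$ is compact and the functional is lower semicontinuous. For a minimizer $a^\sigma$, let $\lambda^\sigma=\ep\Visc(a_{k-1},a^\sigma)/\sigma$. Comparing $a^\sigma$ with nearby points of the segment joining it to $a_{k-1}$, and using \eqref{e.trivial}, we find that $\lambda^\sigma\leq1$. In particular $\|a^\sigma-a_{k-1}\|\leq C\tau/\ep$, which gives (D1). The triangle inequalities for $\Diss$ and $\Visc$ show that $a^\sigma$ is $\lambda^\sigma$-minimal at time $t_k$.

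The function $\Phi$ is nonincreasing and at most $I(t_k,a_{k-1})$. Where it is differentiable, $\Phi'(\sigma)=-(\lambda^\sigma)^2/2\ep$. So there is $\sigma$ with
\[\frac{\tau}{2\ep}(\lambda^\sigma)^2\leq I(t_k,a_{k-1})-\Phi(\tau).\]
Set $\tilde a_k=a^\sigma$ and $\tilde\lambda_k=\lambda^\sigma$, and let $\lambda_k=\ep\Visc(a_{k-1},a_k)/\tau$. Then
\[I(t_k,a_k)+\Diss(a_{k-1},a_k)+\frac{\tau}{2\ep}\big(\lambda_k^2+\tilde\lambda_k^2\big)\leq I(t_k,a_{k-1}).\]
This implies (D2), since $\lambda_k^2+\tilde\lambda_k^2\geq2\lambda_k\tilde\lambda_k$. Summing in $k$ gives $\sum_k\tau\lambda_k^2\leq C\ep$. As $\slope(t_k,a_k)\leq\lambda_k$ for $k\geq1$, the sum in (D3) is at most $\tau+C\sqrt\ep$. Lemma \ref{l.limit} and Corollary \ref{c.angle} complete the proof.
\end{proof}

\section{Obstacle solutions}\label{s.obstacle}

In this section there is no volume constraint, and $\partial_tf\leq0$. The case $\partial_tf\geq0$ follows by \eqref{e.symmetry}. Write $F_t(a)=I(t,a)+\mu_+\int_Sa$. Taking the union and the intersection of two minimizing profiles, we get
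\begin{equation}\label{e.submodular}
F_t(a\wedge b)+F_{t'}(a\vee b)\leq F_t(a)+F_{t'}(b)\quad\hbox{for }t\leq t',
\end{equation}
and the same inequality for $I$.

\begin{definition}
A set $B\subset S$ is a \emph{supersolution} at time $t$ if $F_t(\one_B)\leq F_t(b)$ for all $b\geq\one_B$ which are sufficiently close to $\one_B$ in $L^1$. The \emph{obstacle solution} $A^{\mathrm{ob}}(t)$ is the essential intersection of all supersolutions at time $t$ which contain $A_0$.
\end{definition}

This is a variational counterpart of the minimal viscosity supersolution used in \cite{FKP2}. The set $S$ is always a supersolution. By \eqref{e.submodular}, a supersolution at one time is a supersolution at all earlier times, so $A^{\mathrm{ob}}$ is nondecreasing.

\begin{proof}[Proof of Theorem \ref{t.obstacle}]
Let $\delta=T/N$. Given a time $t$ and a state $a\geq a_0$, define for $0\leq r\leq\delta$
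\[\Phi(r)=\min\{F_t(b):b\geq a,\ \Visc(a,b)\leq r\},\]
and let $a^r$ be a minimizer with the least integral. We start from $(0,a_0)$. At each time $t=j\delta$ we replace $a$ by $a^\delta$ repeatedly, until a step has $\Visc(a,a^\delta)<\delta$. This happens after finitely many steps, since the states increase. We call the resulting state $b_j$. If $j<N$, we then advance the time by $\delta$ without changing the state.

\emph{Step 1: inward minimality.} We claim that every state $a$ of the scheme, and every $a^r$, satisfies at the current time
\begin{equation}\label{e.inward}
F_t(a)\leq F_t(b)\quad\hbox{for }a_0\leq b\leq a .
\end{equation}
This is trivial for $a_0$, and by \eqref{e.submodular} it persists when $t$ increases. If it holds for $a$, and $a_0\leq b\leq a^r$, then
\[F_t(b)\geq F_t(b\vee a)+F_t(b\wedge a)-F_t(a)\geq F_t(b\vee a)\geq F_t(a^r).\]
This proves the claim.

Now let $a$ satisfy \eqref{e.inward}, and let $b\leq a$ be arbitrary. By \eqref{e.submodular},
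\[I(t,b)\geq I(t,b\vee a_0)+I(0,b\wedge a_0)-I(0,a_0).\]
The first term is at least $I(t,a)$, by \eqref{e.inward}. Since $a_0$ is $0$-minimal and $\|a_0-b\wedge a_0\|\leq\|a-b\|$, we obtain
\[I(t,b)\geq I(t,a)-\Diss(a,b)-o(\|a-b\|).\]
A general competitor $b$ splits by \eqref{e.submodular} into $b\vee a$ and $b\wedge a$. So, to show that a state satisfying \eqref{e.inward} is $\lambda$-minimal, it suffices to consider competitors above it.

\emph{Step 2: the scheme is a discrete path of mesh $C\delta$.} Condition (D1) is clear. The last constraint at time $j\delta$ is not saturated, so $b_j$ minimizes $F_{j\delta}$ among nearby larger states. By Step 1 it is $0$-minimal, which gives (D3). By Lemma \ref{l.trace}, it is also the indicator function of a supersolution.

For a step which advances the time, (D2) holds with $\tilde\lambda=1$. For the other steps, choose $r\in(0,\delta)$ at which the nonincreasing function $\Phi$ is differentiable and $-\Phi'(r)\leq(\Phi(0)-\Phi(\delta))/\delta$. For $b\geq a^r$ close to $a^r$,
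\[F_t(b)\geq\Phi\big(r+\Visc(a^r,b)\big)=F_t(a^r)+\Phi'(r)\Visc(a^r,b)+o(\|b-a^r\|).\]
So (D2) holds with $\tilde a=a^r$ and $\tilde\lambda=\min\{1,-\Phi'(r)\}$. By Lemma \ref{l.limit}, a subsequence converges as $N\to\infty$ to a balanced viscosity solution $(\ts,a)$.

\emph{Step 3: identification of the limit.} Let $B\supset A_0$ be a supersolution at time $t'$. Suppose that $t\leq t'$ and that the current state satisfies $a\leq\one_B$. Then $\|a^\delta\vee\one_B-\one_B\|\leq C\delta$. If $\delta$ is small, depending only on $B$, then \eqref{e.submodular} gives $F_t(a^\delta\wedge\one_B)\leq F_t(a^\delta)$. By the choice of $a^\delta$, we conclude that $a^\delta\leq\one_B$. Hence, for small $\delta$,
\[\one_{A^{\mathrm{ob}}(j\delta)}\leq b_j\leq\one_B\quad\hbox{whenever }j\delta\leq t' .\]
Let $0<t<T$ have a single preimage $s$ under $\ts$. Then $b_j\to a(s)$, where $j=\lfloor t/\delta\rfloor$. Taking $t'=t$ and letting $B$ vary, we get
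\[\one_{A^{\mathrm{ob}}(t'')}\leq a(s)\leq\one_{A^{\mathrm{ob}}(t)}\quad\hbox{for all }t''<t .\]
The monotone function $|A^{\mathrm{ob}}(\cdot)|$ is continuous outside a countable set, and the theorem follows.
\end{proof}

\appendix

\section{Some measure theory results}

\begin{lemma}\label{l.slice}
Let $a:[0,1]\to X$ be Lipschitz in $L^1$, and let $m=\partial_sa$.
\begin{enumerate}[label=(\roman*)]
\item For a.e.\ $x\in S$, the function $a(\cdot,x)$ has bounded variation. If $m_x$ is its derivative, then $m^\pm=m_x^\pm\otimes\mathcal H^{d-1}|_S$. For each fixed $s$ and a.e.\ $x$, the function $a(\cdot,x)$ is continuous at $s$ with value $a(s)(x)$. The $\Diss$-length of $a|_{[0,s]}$ is $(\mu_+m^++\mu_-m^-)((0,s)\times S)$, and similarly for $\Visc$.
\item Let $Z\subset(0,1)$ be compact, and suppose that $a(s)$ is an indicator function for $s\in Z$. For a.e.\ $x$, the restriction of $m_x^+$ to $Z$ is a finite sum of unit point masses, located where $a(\cdot,x)$ jumps from $0$ to $1$.
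\end{enumerate}
\end{lemma}

\begin{proof}
The Lipschitz bound shows that $m$ is a measure with $|m|(J\times S)\leq C\mathcal L^1(J)$ for intervals $J$. The disintegration is then the slicing theorem for $BV$ functions \cite[Section 3.11]{AFP}. Continuity at a fixed $s$ follows from $|m|(\{s\}\times S)=0$. The formula for the length follows by monotone convergence along dyadic partitions.

For (ii), choose a countable dense set $Z_0\subset Z$ which contains every point of $Z$ that is isolated on one side. For a.e.\ $x$, the function $a(\cdot,x)$ is continuous at each point of $Z_0$, with value $0$ or $1$. Hence both of its one-sided limits belong to $\{0,1\}$ at every point of $Z$. The diffuse part of the derivative of a $BV$ function does not charge the set where the function takes values in a finite set \cite[Proposition 3.92]{AFP}. So $m_x$ is carried on $Z$ by jumps of size one.
\end{proof}

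\begin{lemma}\label{l.flat}
Given $\eta_0$ and $C_0$, there is $\varrho_0>0$ with the following property. Let $A\subset B'_1$ satisfy $\Per(A;B'_1)\leq C_0$ and $1/4\leq|A|/|B'_1|\leq3/4$. Then there are externally tangent discs $D^+,D^-\Subset B'_1$, of equal radius $\varrho\geq\varrho_0$, such that
\[|A\cap D^+|+|D^-\setminus A|\leq\eta_0\varrho^{d-1}.\]
\end{lemma}

\begin{proof}
Otherwise there are sets $A_n$ for which this fails with $\varrho_0=1/n$. A subsequence converges in $L^1$ to a set $A$ whose reduced boundary meets $B'_1$. At a point of the reduced boundary, $A$ blows up to a half-space. So two small discs, tangent to each other at that point and to the boundary of the half-space, satisfy the inequality for $A$ with $\eta_0/2$. They then satisfy it for $A_n$ when $n$ is large, a contradiction.
\end{proof}

\end{document}
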